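# A short proof of the transitions in dynamical critical first-passage percolation, with the sharp stability condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damron, Hanson, Harper and Lam studied the times at which the passage time to infinity in dynamical critical first-passage percolation behaves atypically. Write $a_k=F^{-1}(1/2+2^{-k})$, where $F$ is the weight distribution. They computed the Hausdorff and Minkowski dimensions of exceptional times when $\sum a_k=\infty$, and showed that there are no such times when $\sum k^{7/8}a_k<\infty$. We give a short proof of all these results. The proof also replaces the last condition by $\sum a_k<\infty$, which is necessary and sufficient. The main step is to apply the BK inequality after conditioning on the set of heavy vertices.

## 1. Introduction

View the triangular lattice as $\mathbb Z^2$ with edges in the directions $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$. Put $B(r)=\{v:\|v\|_\infty\le r\}$ and $\partial B(r)=\{v:\|v\|_\infty=r\}$. Each vertex $v$ carries a uniform label $\omega_v(t)\in(0,1)$, resampled at the rings of a rate-one Poisson clock. All clocks and samples are independent.

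Fix a distribution function $F$ with $F(0^-)=0$ and $F(0)=1/2$. The weight of $v$ at time $t$ is $\tau_v(t)=F^{-1}(\omega_v(t))$, where $F^{-1}(u)=\inf\{y:F(y)\ge u\}$. This is the critical case of Ahlberg's dynamical model [A15]. The passage time $T_t(\Gamma)$ of a path $\Gamma$ is the sum of the weights of its vertices other than the first. Passage times between sets are infima over paths. Let
$$
\rho_t=\lim_{r\to\infty}T_t(0,\partial B(r))=\min_\Gamma T_t(\Gamma),
$$
where the minimum is over infinite self-avoiding paths from $0$. The second equality follows by taking a subsequential limit of optimal paths. Set
$$
a_k=F^{-1}(1/2+2^{-k})\quad(k\ge2),\qquad E(x,s)=\{t\in[0,s]:\rho_t\le x\}.
$$
The sequence $(a_k)$ is positive and nonincreasing. We write $\dim_H$ for Hausdorff dimension, and $\overline{\dim}_M$ and $\underline{\dim}_M$ for upper and lower Minkowski dimension.

**Theorem.**

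* **(A)** If $\sum a_k<\infty$, then almost surely $\rho_t<\infty$ for all $t\ge0$. In fact $\sup_{t\le s}\rho_t<\infty$ for every $s$.
* **(B)** If $\sum a_k=\infty$, then almost surely $\dim_H\{t\ge0:\rho_t<\infty\}=31/36$.
* **(C)** If $ka_k\to\infty$, then for every $x\ge0$, $\ \mathbb P(\overline{\dim}_M E(x,s)=31/36)\to1$ as $s\to\infty$.
* **(D)** If $\liminf ka_k=0$, then for every $x>0$, $\ \mathbb P(\overline{\dim}_M E(x,s)=1)\to1$ as $s\to\infty$.

### Previous results

Damron, Lam and Wang [DLW] proved that at a fixed time, $\rho_t<\infty$ almost surely if and only if $\sum a_k<\infty$. For Bernoulli percolation, Schramm and Steif [SS] proved that exceptional times exist, and Garban, Pete and Schramm [GPS] showed that they have dimension $31/36$.

Parts (B)–(D) are Theorems 1.1 and 1.2 of Damron, Hanson, Harper and Lam [DHHL]. Their Theorem 1.3 is the first assertion of (A) under the stronger hypothesis $\sum k^{7/8}a_k<\infty$. As they explain, their exponent depends on the monochromatic two-arm exponent. With the value later found in [NQSZ], their argument requires $\sum k^{5/6+\eta}a_k<\infty$ for some $\eta>0$. We know of no other proof of these theorems.

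### What is new

Part (A) is new under the hypothesis $\sum a_k<\infty$, and (B) shows that this hypothesis is sharp. The proof is simpler than that of [DHHL] in three ways.

1. **The crossing estimate.** In [DHHL] this rests on a combinatorial bound for all moments of the number of four-arm points. It uses half-plane and monochromatic arm exponents and Kesten's scaling relation. The resulting stretched-exponential tails are summed using a theorem of Nagaev. Lemma 1 below replaces all of this and gives exponential tails.
2. **The upper bounds.** One covering lemma, which does not involve $F$, replaces the separate covering arguments for (B) and (C).
3. **The lower bound in (D).** Our crossing estimate holds at all times simultaneously, so the gluing is deterministic. This removes one of the two second-moment arguments of [DHHL], as well as the decoupling over families of innermost circuits.

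No result of [DHHL] or [DLW] is used.

### Sources of ideas

The use of BK to bound critical passage times with Bernoulli weights is classical; see [CCD]. Controlling conditional crossing probabilities by noise sensitivity comes from [BKS, ABGM, A14], and [AGMT] has a quenched crossing bound like our (5). The exploration from a random line appears in [AB].

From [DHHL] we keep the network of circuits and connecting paths, the union bound over time, and the three spatial regions in the proof of (D). The near-critical comparison in Lemma 3 and the second moment in Lemma 4 follow [SS], as adapted in [DHHL].

## 2. Facts about Bernoulli percolation

Call $v$ *open* if $\omega_v\le1/2$. Open vertices have weight zero. For integers $1\le r\le R$, let $A(r,R)$ be the event that an open path joins $\partial B(r)$ to $\partial B(R)$. It depends only on vertices with $r\le\|v\|_\infty\le R$. Put $\pi(r,R)=\mathbb P(A(r,R))$ and $A(r,\infty)=\bigcap_RA(r,R)$.

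A subscript $t$ means evaluation at time $t$. A *crossing* of a rectangle is a path inside it joining its two short sides. The constants $c,C>0$ may change from line to line. Measurability questions are handled as in [HPS].

We use the following published results. All concern Bernoulli percolation or Boolean functions. Apart from (P2) and (P4), they are also the inputs to [DHHL], and (P4) underlies (P5).

**(P1) RSW estimates** [G, N]. Rectangles of bounded aspect ratio have open crossings with probability bounded below. As standard consequences, there is almost surely no infinite open cluster, changing $r$ and $R$ by bounded factors changes $\pi(r,R)$ by a bounded factor, and
$$\pi(r,u)\,\pi(2u,R)\le C\pi(r,R)\qquad(r\le u,\ 2u\le R).$$

**(P2) The BK inequality** [BK]. For finitely many independent bits, the probability that an increasing event $U$ occurs $j$ times on disjoint sets of bits is at most $\mathbb P(U)^j$.

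**(P3) Exponents.** For $0<\alpha<5/48<\alpha'$,
$$c(r/R)^{\alpha'}\le\pi(r,R)\le C(r/R)^\alpha$$
([LSW]; see [BN, Lemma 2.5] for this uniform form). For each $0<\nu<4/3$, the upper bound also holds for percolation with parameter $p>1/2$, uniformly for $R\le(p-1/2)^{-\nu}$. This combines the correlation length exponent $4/3$ [SW] with the stability of arm probabilities below the correlation length ([K], [N, Theorem 27]).

**(P4) Revealment** [SS, Theorem 1.8]. Let $f=\sum_S\hat f(S)\prod_{v\in S}\sigma_v$ be a function of finitely many independent uniform signs $\sigma_v$. Suppose a randomized algorithm determines $f$ and queries each sign with probability at most $\delta$. Then $\sum_{|S|=j}\hat f(S)^2\le j\delta\,\mathbb Ef^2$ for $j\ge1$.

We shall combine such bounds with
$$\sum_{j\ge1}je^{-jt}=\frac1{4\sinh^2(t/2)}\le t^{-2}.\tag{1}$$

**(P5) Decorrelation in annuli** [SS, Corollary 4.5]. Let $f$ indicate an open crossing of the round annulus with radii $r<R$ in the equilateral embedding. With the two-arm exponent $1/4$ [SW] inserted, the corollary reads
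$$\sum_{|S|=j}\hat f(S)^2\le j\,r^{-1/4+o(1)}(\mathbb Ef)^2\qquad(j\ge1),$$
where the $o(1)$ depends only on $r$. By (1),
$$\mathbb E[f_0f_t]=\sum_Se^{-t|S|}\hat f(S)^2\le(1+Cr^{-2/9}t^{-2})(\mathbb Ef)^2.$$
Hence
$$\mathbb P\big(A_0(r,R)\cap A_t(r,R)\big)\le C\pi(r,R)^2\qquad\text{for }t\ge r^{-1/9}.\tag{2}$$
Indeed, if $R\ge10r$, then $A(r,R)$ implies a crossing of the round annulus with radii $2r$ and $R/2$, which has probability at most $C\pi(r,R)$. If $R<10r$, then (2) follows from (P1).

**(P6) Exceptional times** [GPS, Theorem 1.4(1) and its proof, pp. 91–92]. Let $\mathcal E$ be the set of times at which $0$ lies in an infinite open cluster. Then $\dim_H(\mathcal E\cap[0,1])=31/36$ with positive probability. The time shift is mixing, being a product of mixing shifts. Therefore, almost surely,
$$\dim_H(\mathcal E\cap[0,s])\ge31/36\qquad\text{for all large }s.\tag{3}$$
Note that $\rho_t=0$ for $t\in\mathcal E$.

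## 3. Cheap crossings at all times: proof of (A)

Fix $\varepsilon\in(0,1/2)$. Call $v$ *light* if $1/2<\omega_v\le1/2+\varepsilon$, and *heavy* if $\omega_v>1/2+\varepsilon$. For a rectangle $Q$, let $N_Q$ be the least number of light vertices on a crossing of $Q$ that has no heavy vertex. Put $N_Q=\infty$ if there is no such crossing.

**Lemma 1.** There are absolute constants $c\in(0,1)$ and $C$ with the following property. Let $r$ be large, let $Q$ be a $4r\times r$ or $r\times4r$ rectangle, and let $r^{-1/40}\le\varepsilon<1/2$. Then there is an event $G_Q$, determined by the labels in $Q$, such that
$$\mathbb P(G_Q^c)\le Cr^{-6},\qquad\mathbb P(G_Q,\ N_Q\ge j)\le(1-c)^j\quad(j\ge1).$$

*Proof.* The lattice is symmetric under exchange of coordinates, so take $Q$ horizontal. Let $H$ be the set of heavy vertices of $Q$, and put
$$g=\mathbb P(Q\text{ has an open crossing}\mid H).$$
We show that
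$$\mathbb P(N_Q\ge j\mid H)\le(1-g)^j\tag{4}$$
and that, for an absolute constant $c\in(0,1)$,
$$\mathbb P(g<c)\le Cr^{-6}.\tag{5}$$
The lemma follows with $G_Q=\{g\ge c\}$.

*Proof of (4).* Condition on $H$. The vertices of $Q\setminus H$ are then independently open or light. We may assume that some crossing avoids $H$, since otherwise $g=0$. Call a set of light vertices a *barrier* if it meets every crossing that avoids $H$. The existence of a barrier is increasing in the set of light vertices, and has conditional probability $1-g$.

Let $D(v)$ be the least number of light vertices, endpoints included, on a path in $Q\setminus H$ from the left side to $v$. Follow any crossing that avoids $H$, giving $D$ the value $0$ before the first vertex. Then $D$ can increase only on entering a light vertex, and only by one. Its final value is at least $N_Q$. So for $1\le i\le N_Q$, the first vertex with $D\ge i$ is light and has $D=i$.

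Thus the sets $\{v\text{ light}:D(v)=i\}$, for $1\le i\le N_Q$, are disjoint barriers. The BK inequality gives (4).

*Proof of (5).* Take $120$ disjoint horizontal strips in $Q$, each of full length and with $\lfloor r/120\rfloor$ rows. Let $f$ indicate an open crossing of one of them. By (P1), $\mathbb Ef\ge2c$ for an absolute constant $c>0$.

To determine $f$, choose one of the $4r+1$ columns of the strip uniformly. Query its vertices, and then repeatedly query the neighbours in the strip of vertices found to be open. This determines $f$ because every crossing meets the column. A vertex at distance $\ell\ge2$ from the column is queried only if one of its neighbours is joined to the column by an open path. By (P3), this has probability at most $\pi(1,\ell)\le C\ell^{-1/10}$. Averaging over the column shows that (P4) applies with $\delta\le Cr^{-1/10}$.

Let $\sigma_v=1$ if $v$ is open and $\sigma_v=-1$ otherwise. The variable $y_v=\mathbb E[\sigma_v\mid H]$ equals $-1$ if $v$ is heavy, and $\frac{1-2\varepsilon}{1+2\varepsilon}$ otherwise. So the $y_v$ are independent and centred, with
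$$\mathbb Ey_v^2=\frac{1-2\varepsilon}{1+2\varepsilon}\le e^{-\varepsilon}.$$
By conditional independence, $\mathbb E[f\mid H]=\sum_S\hat f(S)\prod_{v\in S}y_v$. Hence (P4) and (1) give
$$\operatorname{Var}\big(\mathbb E[f\mid H]\big)\le\sum_{S\ne\emptyset}\hat f(S)^2e^{-\varepsilon|S|}\le\delta\varepsilon^{-2}\le Cr^{-1/20}.$$
By Chebyshev's inequality, $\mathbb P(\mathbb E[f\mid H]<c)\le Cr^{-1/20}$.

If $g<c$, then $\mathbb E[f\mid H]<c$ for each of the $120$ strips. These events are independent, since each depends only on the part of $H$ in its own strip. Multiplying their probabilities gives (5). ∎

### A network of crossings

For $r=2^k$, the *rectangles of scale $k$* are
$$[-2r,2r]\times[r,2r],\quad[-2r,2r]\times[-2r,-r],\quad[r,2r]\times[-2r,2r],\quad[-2r,-r]\times[-2r,2r],$$
together with $[r,5r]\times[0,r]$. All five lie in $\{r\le\|v\|_\infty\le5r\}$. At time $t$, choose a crossing of least total weight in each. Let $X_k(t)$ be the sum of the five weights.

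By planarity, the first four crossings form a connected set that meets every path from $B(2^k)$ to $\partial B(2^{k+1})$. The fifth joins this set to the corresponding set of scale $k+1$. So the chosen crossings of any run of consecutive scales form a connected set.

**Proposition 2.** There is an absolute constant $K$ such that almost surely, for every $s$ and all sufficiently large $m$,
$$\sup_{t\le s}\ \sum_{k=40m}^{80m-1}X_k(t)\le Kma_m.$$

*Proof.* It suffices to treat a fixed integer $s\ge1$. Put $n=40m$ and $\varepsilon=2^{-m}$. Light vertices have weight at most $a_m$. For large $m$, Lemma 1 applies to all $5n$ rectangles $Q$ of scales $n\le k<2n$.

First consider a fixed time. Let $Y_Q=N_Q$ on $G_Q$, and $Y_Q=0$ otherwise. By Lemma 1, $\mathbb Ee^{\lambda Y_Q}\le2$ for an absolute constant $\lambda>0$. Put $\kappa=7\lambda^{-1}\log2$.

Sort the rectangles into $15$ families according to their position in the list above and the value of $k\bmod3$. Each family consists of at most $n$ pairwise disjoint rectangles. By independence and Markov's inequality, the sum of $Y_Q$ over a family exceeds $\kappa n$ with probability at most $2^ne^{-\lambda\kappa n}=2^{-6n}$. Therefore
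$$\mathbb P\Big(\sum_QN_Q>15\kappa n\Big)\le15\cdot2^{-6n}+\sum_Q\mathbb P(G_Q^c)\le Cn2^{-6n}.\tag{6}$$

The event in (6) depends on at most $C2^{4n}$ vertices. The expected number of label configurations that these vertices pass through during $[0,s]$ is at most $Cs2^{4n}$. Given the clocks, each of these configurations consists of independent uniform labels. So the event in (6) occurs at some time in $[0,s]$ with probability at most $Csn2^{-2n}$. The Borel–Cantelli lemma proves the proposition with $K=600\kappa$. ∎

**Proof of (A).** By Cauchy condensation, $\sum a_k<\infty$ implies $\sum_j2^ja_{2^j}<\infty$. Fix $s$. By Proposition 2, almost surely there is a $J$ such that
$$\sup_{t\le s}\ \sum_{k\ge40\cdot2^J}X_k(t)\le K\sum_{j\ge J}2^ja_{2^j}<\infty.$$
At every time, the chosen crossings of scales $k\ge40\cdot2^J$ form an infinite connected set. It meets a fixed path from $0$ to $\partial B(2^{40\cdot2^J+1})$. The weight of that path takes only finitely many values during $[0,s]$, all finite. Hence $\sup_{t\le s}\rho_t<\infty$. ∎

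## 4. One covering: proofs of (B) and (C)

For integers $q\ge1$ and $k\ge3$, let $Z_k^q$ be the set of times $t$ at which some infinite self-avoiding path from $0$ has at most $k/q$ vertices $v\ne0$ with $\omega_v(t)>1/2+2^{-k}$. Thus, if $t\notin Z_k^q$, then at time $t$
$$\text{every infinite self-avoiding path from $0$ has more than $k/q$ vertices $v\neq0$ of weight at least $a_k$.}\tag{7}$$

**Lemma 3.** For every $d>31/36$ there is a $q$ such that almost surely, for every $s$ and all sufficiently large $k$, the set $Z_k^q\cap[0,s]$ is covered by at most $2^{dk}$ intervals of length $2^{-k}$.

*Proof.* Since $\frac5{48}\cdot\frac43=\frac5{36}>1-d$, we can choose positive $\alpha<5/48$ and $\nu<4/3$ with $\alpha\nu>1-d$.

Let $I$ be an interval of length $2^{-k}$. Call $v$ *$I$-open* if $\omega_v(t)\le1/2+2^{-k}$ for some $t\in I$. This requires either that the inequality holds at the start of $I$, or that the clock of $v$ rings in $I$. So vertices are $I$-open independently, with probability at most $1/2+2^{1-k}$.

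For an integer $b\ge2$, let $n$ be the largest integer with $b^n\le2^{(k-1)\nu}$. Consider the $n$ disjoint annuli $B(b^{j+1})\setminus B(b^j)$, for $0\le j<n$. Apply (P3) with an exponent strictly between $\alpha$ and $5/48$. It shows that we can fix $b$, independently of $k$, so that each annulus is traversed by an $I$-open path with probability at most $b^{-\alpha}/2$.

If $I$ meets $Z_k^q$, then at least $n-k/q$ of the annuli are so traversed. A union bound over sets of annuli gives
$$\mathbb P(I\cap Z_k^q\ne\emptyset)\le2^n(b^{-\alpha}/2)^{n-k/q}\le C\big(2^{-\alpha\nu}(2b^\alpha)^{1/q}\big)^k.$$
Choose $q$ so large that the last bracket equals $\theta2^{d-1}$ with $\theta<1$.

For an integer $s$, divide $[0,s]$ into $s2^k$ intervals of length $2^{-k}$. The expected number that meet $Z_k^q$ is at most $Cs\theta^k2^{dk}$. Markov's inequality and the Borel–Cantelli lemma finish the proof. ∎

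The lower bounds in (B) and (C) follow from (3), since Minkowski dimension is at least Hausdorff dimension. For the upper bounds, fix $d>31/36$ and take $q$ from Lemma 3. It suffices to bound each dimension by $d$ almost surely.

**Proof of (B).** Suppose that $t\notin Z_k^q$ for all large $k$, and let $\Gamma$ be an infinite self-avoiding path from $0$. By (7), there is an $m_0$ such that for each $m\ge m_0$, the path $\Gamma$ has more than $m$ nonzero vertices of weight at least $a_{qm}$. We can therefore successively choose distinct nonzero vertices $v_m\in\Gamma$ with $\tau_{v_m}(t)\ge a_{qm}$. Since $(a_k)$ is nonincreasing and not summable,
$$T_t(\Gamma)\ge\sum_{m\ge m_0}a_{qm}=\infty.$$
Hence $\{t:\rho_t<\infty\}\subset\bigcup_{k\ge k_0}Z_k^q$ for every $k_0$.

Let $d'>d$. For large $k_0$, Lemma 3 covers $\{t\le s:\rho_t<\infty\}$ by intervals $I$ with
$$\sum|I|^{d'}\le\sum_{k\ge k_0}2^{(d-d')k}.$$
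This tends to $0$ as $k_0\to\infty$, so the set has Hausdorff dimension at most $d$. Taking the union over integers $s$ completes the proof. ∎

**Proof of (C).** By (7), $\rho_t\ge ka_k/q$ for $t\notin Z_k^q$. Thus
$$E(x,s)\subset Z_k^q\qquad\text{whenever }ka_k>qx.\tag{8}$$
If $ka_k\to\infty$, this holds for all large $k$. Lemma 3 then gives $\overline{\dim}_ME(x,s)\le d$. ∎

## 5. Full Minkowski dimension: proof of (D)

We first show that a large box has a fixed positive chance of being joined to infinity during a polynomially short time interval.

**Lemma 4.** There is a $c_0>0$ such that for every integer $r\ge1$,
$$\mathbb P\big(A_t(r,\infty)\text{ holds for some }t\in[0,r^{-1/9}]\big)\ge c_0.$$

*Proof.* Put $h=r^{-1/9}$. Let $R\ge r$ and $0<t\le h$, and set $u=\lceil t^{-9}\rceil\ge r$. If $2u\le R$, then independence of disjoint annuli, (2) and (P1) give
$$\mathbb P\big(A_0(r,R)\cap A_t(r,R)\big)\le\pi(r,u)\cdot C\pi(2u,R)^2\le\frac{C\pi(r,R)^2}{\pi(r,2u)}.$$
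If $2u>R$, the final bound still holds, because the left side is at most $\pi(r,R)$ and $\pi(r,2u)\le\pi(r,R)$.

Fix $\alpha'\in(5/48,1/9)$. By (P3), $1/\pi(r,2u)\le C(h/t)^{9\alpha'}$. So $W=\int_0^h\mathbf 1_{A_t(r,R)}\,dt$ satisfies $\mathbb EW=h\pi(r,R)$ and
$$\mathbb EW^2\le Ch\,\pi(r,R)^2\int_0^h(h/t)^{9\alpha'}dt\le C(\mathbb EW)^2.$$
By Cauchy–Schwarz, $\mathbb P(W>0)\ge c_0$, uniformly in $r$ and $R$.

By monotonicity in $R$, with probability at least $c_0$ there is, for every $R$, a time $t_R\in[0,h]$ at which $A(r,R)$ holds. We finish as in [HPS]. Let $t$ be a limit point of $(t_R)$. Each finite box has only finitely many rings in $[0,h]$, so $A(r,\infty)$ holds either in the configuration at $t$ or in its left limit at $t$.

Given the clocks, the configurations at and just before each of the countably many ring times are critical percolation. Almost surely none of them has an infinite open cluster. Hence $t$ is not a ring time, the two configurations agree, and $A_t(r,\infty)$ holds. ∎

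**Proposition 5.** Let $L\ge64$ be a power of two, and let $K$ be as in Proposition 2. Suppose that $KLma_m\le x$ for infinitely many $m$. Then for every integer $s\ge1$, almost surely on the event $\{\mathcal E\cap[0,s]\ne\emptyset\}$,
$$\overline{\dim}_ME(x,s)\ge1-50/L.$$

*Proof.* Throughout, $m$ ranges over the infinite set in the hypothesis. Put
$$n=40m,\qquad R=2^{Ln-1},\qquad h=2^{-Ln/10}.$$
Then $h\ge R^{-1/9}$ and $R>2^{n+1}$.

*The middle scales.* Apply Proposition 2 to $m,2m,4m,\dots,Lm/2$. Almost surely, for all large $m$,
$$\sup_{t\le s}\sum_{k=n}^{Ln-1}X_k(t)\le KLma_m\le x.$$
The chosen crossings of these scales form a connected set. It meets every path from $0$ to $\partial B(2^{n+1})$, and every path from $\partial B(R)$ to infinity. So for all large $m$ and all $t\le s$,
$$\text{if an open path joins $0$ to $\partial B(2^{n+1})$ at time $t$, and $A_t(R,\infty)$ holds, then $\rho_t\le x$.}\tag{9}$$

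*The inner connection.* Let $\mathcal F_m$ be the $\sigma$-field generated by the clocks and labels in $B(2^{n+1})$. Let $I_m$ be the first interval of the form $[i2^{-5n},(i+1)2^{-5n}]\subset[0,s]$, with $i$ an integer, throughout which $0$ is joined to $\partial B(2^{n+1})$ by an open path. If there is none, put $I_m=[0,2^{-5n}]$. In either case $I_m$ is $\mathcal F_m$-measurable.

The rings in $B(2^{n+1})$ form a Poisson process of rate at most $C4^n$. They cut $[0,s]$ into pieces on which the configuration in this box is constant. The probability that some piece has length at most $3\cdot2^{-5n}$ is at most $Cs\,4^{2n}2^{-5n}=Cs2^{-n}$. So almost surely, for all large $m$, there is no such piece.

If $\mathcal E$ meets $[0,s]$, the inner connection holds throughout any piece containing a time of $\mathcal E$. Such a piece contains an interval of the required form. Hence, almost surely on this event, the inner connection holds throughout $I_m$ for all large $m$.

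*The outer connection.* Divide $I_m$ into
$$M=2^{-5n}/h=h^{-(1-50/L)}$$
closed intervals of length $h$. Call one of them *good* if $A_t(R,\infty)$ holds at some time in it. The process $(A_t(R,\infty))_{t\geq0}$ is stationary and independent of $\mathcal F_m$. By Lemma 4, the conditional expectation of the fraction of good intervals, given $\mathcal F_m$, is at least $c_0$. So the event $U_m$ that at least $c_0M/2$ intervals are good satisfies
$$\mathbb P(U_m\mid\mathcal F_m)\ge c_0/2.$$

It follows that $U_m$ occurs infinitely often almost surely. Indeed, for any $m_0$, the event $U=\bigcup_{m\ge m_0}U_m$ satisfies $\mathbb P(U\mid\mathcal F_m)\ge c_0/2$ for all $m\ge m_0$. These conditional probabilities converge to $\mathbf 1_U$ by Lévy's zero–one law, so $\mathbb P(U)=1$.

*Conclusion.* By (9), almost surely on $\{\mathcal E\cap[0,s]\ne\emptyset\}$, there are infinitely many $m$ for which $E(x,s)$ meets at least $c_0M/2$ of the $M$ intervals. A set of diameter at most $h$ meets at most three of them. So along a sequence $h\to0$, at least $(c_0/6)h^{-(1-50/L)}$ such sets are needed to cover $E(x,s)$. ∎

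**Proof of (D).** If $\liminf ka_k=0$ and $x>0$, then Proposition 5 applies for every power of two $L\ge64$. Thus, for integer $s$, $\overline{\dim}_ME(x,s)=1$ almost surely on $\{\mathcal E\cap[0,s]\ne\emptyset\}$. By (3), the probability of this event tends to $1$. Monotonicity in $s$ completes the proof. ∎

## 6. The intermediate cases

The remaining assertions of [DHHL], their Theorem 4.1, follow from the same estimates. Let $\eta>0$.

1. If $\limsup ka_k=\infty$, then $\underline{\dim}_ME(x,s)\le31/36$ almost surely for all $x,s\ge0$. Indeed, for each $d>31/36$, (8) applies for infinitely many $k$.
2. If $\liminf ka_k>0$, then there is an $x>0$ such that $\overline{\dim}_ME(x,s)\le31/36+\eta$ almost surely for all $s$. Take $d=31/36+\eta$ in Lemma 3, choose $x>0$ with $qx<\liminf ka_k$, and use (8).
3. If $\liminf ka_k<\infty$, then there is an $x>0$ such that $\mathbb P(\overline{\dim}_ME(x,s)>1-\eta)\to1$ as $s\to\infty$. Take $L>50/\eta$ and $x>KL\liminf ka_k$ in Proposition 5, and use (3).
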